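\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Limits of robust preconditioning]{Universality of double saddle-point linear systems from PDE-constrained optimization, and the limits of robust preconditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the optimality system of Poisson control can be solved at nearly linear cost, uniformly in the mesh size $h$ and the regularization parameter $\beta$, when control and observation act on arbitrary sets. We prove that this is exactly as difficult as solving all polynomially conditioned linear systems with a local stencil. Every stencil system with condition number $\kappa$ reduces, with overhead polylogarithmic in $\kappa$, to a constant-coefficient control problem with $\beta\approx h^4/\kappa^2$. In two dimensions, improving the exponent of nested dissection would therefore improve the exponent for general dense systems. The reduction extends to the continuous problem. We also show, unconditionally, that preconditioners of V-cycle or hierarchical type cannot be robust for all sets. If one set contains the other, $O(N^{1/3}\log(1/\varepsilon))$ forward-type solves suffice for $N$ nodes, for every $\beta$ and every diagonally dominant M-matrix.
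\end{abstract}
\maketitle

\section{Introduction}

Let $d\in\{2,3\}$ and $h=1/n$, and let $\cG=\{1,\dots,n\}^d$ be a grid with $N=n^d$ nodes. For a control set $\cC\subset\cG$, an observation set $\cO\subset\cG$ and $0<\beta\le1$, consider the problem
\begin{equation}\label{ocp}
\min_{y,u}\ \frac12\sum_{i\in\cO}(y_i-\widehat y_i)^2+\frac\beta2\|u\|^2\qquad\text{s.t.}\quad Ly+Bu=0,
\end{equation}
whose optimality conditions form the double saddle-point system
\begin{equation}\label{kkt}
\cA\begin{bmatrix}u\\p\\y\end{bmatrix}=\begin{bmatrix}0\\0\\E\widehat y\end{bmatrix},\qquad
\cA=\begin{bmatrix}\beta I&B^\top&0\\B&0&L\\0&L&E\end{bmatrix}.
\end{equation}
Here $L$ is $h^{-2}$ times the graph Laplacian of $\cG$, plus the identity. This is the cell-centred difference matrix of $-\Delta+1$ on the unit cube with Neumann conditions. The matrix $B$ extends a vector on $\cC$ by zero, and $E$ is the diagonal indicator matrix of $\cO$. Since $L\succeq I$, elimination of $y$ and $p$ gives $\|\cA^{-1}\|\le C/\beta$.

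Such systems are a main application of block preconditioning for MINRES. The symmetric positive definite (SPD) preconditioner of Pearson and Potschka \cite{PP} leaves two distinct eigenvalues when its Schur complements are exact. Bergamaschi, Mart\'inez, Pearson and Potschka \cite{BMPP} bounded the spectrum when all blocks are approximated; see \cite{BG,BMPP2,B26} for block diagonal preconditioners and for more blocks. These analyses guarantee fast convergence once good and cheap approximations of the Schur complements have been found.

For $\cC=\cO=\cG$, approximations that are robust in $h$ and $\beta$ are well known \cite{SZ07,PW}. Restricted sets are harder. Already for boundary observation, \cite{BMPP} reports having no optimal approximation of the last Schur complement. Parameter-independent iteration bounds have been proved for several restricted configurations \cite{MNN,EN,SognZ,BSZ}, provided that the blocks of the preconditioner can be inverted. Irregular sets also arise as the active sets of problems with control and state constraints, whose preconditioning continues to be studied \cite{PSW,PG,HH,ZGZ}.

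Behind this work lies one question: can \eqref{kkt} be solved at nearly linear cost for \emph{all} $\cC$, $\cO$ and $\beta$? We show that a positive answer would yield a nearly linear solver for every polynomially conditioned stencil discretization of every PDE, high-frequency Helmholtz and Maxwell equations included (Theorem~\ref{main}). It would also solve polynomially conditioned dense systems in nearly quadratic time (Corollary~\ref{dense}). For a large class of preconditioners the answer is negative without any assumption (Theorem~\ref{rankthm}). We know of no earlier lower bound of either kind for \eqref{kkt}.

The closest precedent is the theorem of Kyng and Zhang \cite{KZ} that truss and multicommodity matrices are complete for general linear systems. From that work we take the notion of completeness and the use of binary expansions. In our setting the operator is fixed and elementary, and all information is carried by two sets. We also use classical devices from circuit layout, namely crossovers built from three additions \cite{McC} and routing in three dimensions \cite{LR}. The rank argument is in the spirit of the bounds for the Helmholtz kernel in \cite{EZ}.

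Sec.~\ref{sec:red} contains the reduction and its consequences, and Sec.~\ref{sec:cont} transfers it to the continuous problem. The unconditional bound is proved in Sec.~\ref{sec:rank}. Sec.~\ref{sec:nested} gives an upper bound for nested sets, and Sec.~\ref{sec:conc} concludes. Matrix and vector norms are Euclidean, and costs are counted in arithmetic operations. Constants, including those in $O(\cdot)$, depend only on $d$ and on the integer $\nu$ defined next.

\section{Reduction of a general stencil system}\label{sec:red}

A square matrix $G$ is a \emph{stencil matrix} on $\{1,\dots,m\}^d$ if its rows and columns are attached to points of this grid so that
\begin{itemize}
\item each point carries at most $\nu$ rows and at most $\nu$ columns, and
\item $G_{ij}=0$ unless the points of $i$ and $j$ are at $\ell_\infty$-distance at most one.
\end{itemize}
No symmetry, definiteness or smoothness is required. Wider stencils and complex entries are covered by increasing $\nu$.

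A \emph{control solve} takes $\widehat y$ and returns $\widetilde y$ with $\|\widetilde y-y\|\le\frac14\|\widehat y\|$, where $y$ is the optimal state of \eqref{ocp}. If $1/\beta$ is polynomial in $N$, then MINRES with a robust, polynomially conditioned preconditioner performs a control solve in $O(\log N)$ iterations.

\subsection{A simplified case}
Call a node even or odd according to the sum of its coordinates. Let $\cF$ be a set of even and $\cR$ a set of odd interior nodes, with $|\cF|=|\cR|$. Let $\Gamma\in\{0,1\}^{\cR\times\cF}$ record which of them are adjacent, so that $\|\Gamma\|\le2d$. We leave $\cF$ unobserved and $\cR$ uncontrolled:
\begin{equation}\label{sets}
\cO=\cG\setminus\cF,\qquad \cC=\cG\setminus\cR .
\end{equation}

\begin{Lemma}\label{simple}
Let $\Gamma$ be invertible and $\beta\le10^{-7}h^4\|\Gamma^{-1}\|^{-2}$. For every $g$, one control solve yields $z$ with $\|\Gamma z-g\|\le\frac12\|g\|$.
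\end{Lemma}
\begin{proof}
Put $\widehat y=g/(2d+h^2)$ on $\cR$ and $\widehat y=0$ elsewhere. No two nodes of $\cR$ are adjacent, so every vector $y$ satisfies
\begin{equation}\label{rows}
h^2(Ly)_{\cR}=g-\Gamma y_{\cF}+h^2L_{\cR\cO}(y-\widehat y)_{\cO}.
\end{equation}
Let $y^0$ equal $\widehat y$ on $\cO$ and $\Gamma^{-1}g$ on $\cF$. Then $(Ly^0)_\cR=0$, so $y^0$ is the state of the control $u^0=-(Ly^0)_\cC$. From $\|h^2L\|\le13$ and $\|y^0\|\le2\|\Gamma^{-1}\|\|g\|$ we get $\|u^0\|\le26h^{-2}\|\Gamma^{-1}\|\|g\|$.

Comparing objective values, the optimal state obeys $\|(y-\widehat y)_\cO\|\le\sqrt\beta\|u^0\|$. It also has $(Ly)_\cR=0$. Hence \eqref{rows} gives
\[
\|\Gamma y_\cF-g\|\le338\sqrt\beta\,h^{-2}\|\Gamma^{-1}\|\|g\|\le\tfrac14\|g\|.
\]
Replacing $y_\cF$ by $z=\widetilde y_\cF$ adds at most $2d\cdot\frac14\|\widehat y\|\le\frac14\|g\|$.
\end{proof}

\subsection{General stencil matrices}
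We must now represent an arbitrary stencil matrix by such a $\Gamma$, while losing almost nothing in size or in conditioning. For $\tau\ge1$, call a matrix $\Gamma$ a \emph{$\tau$-extension} of $S$ if, after permuting rows and columns,
\[
\Gamma=\begin{bmatrix}\Gamma_{11}&\Gamma_{12}\\\Gamma_{21}&\Gamma_{22}\end{bmatrix},\qquad
S=\Gamma_{22}-\Gamma_{21}\Gamma_{11}^{-1}\Gamma_{12},\qquad \|\Gamma\|\le\tau,\quad\|\Gamma_{11}^{-1}\|\le\tau .
\]
If $S$ is invertible, block elimination shows that
\begin{equation}\label{ext}
\|\Gamma^{-1}\|\le\tau+4\tau^4\|S^{-1}\|,\qquad
\|Sx-f\|\le2\tau^2\left\|\Gamma\begin{bmatrix}\eta\\x\end{bmatrix}-\begin{bmatrix}0\\f\end{bmatrix}\right\|\quad\text{for all }\eta,x,f.
\end{equation}

Our extensions come from \emph{circuits}. A circuit has wires indexed by the points $k$ of a box in $\mathbb Z^{d-1}$, each carrying a real value. It runs through layers $l=0,1,\dots$, and in each layer every wire undergoes one of five operations:
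\begin{itemize}
\item \emph{pass}: keep the value;
\item \emph{negate}: change its sign;
\item \emph{add}: add the value of an adjacent wire, the source, which must pass in this layer;
\item \emph{test}: keep the value, and impose that it equals a prescribed number;
\item \emph{cut}: discard the value, and continue with a new unknown.
\end{itemize}
The left end of each wire counts as a cut.

To draw a circuit on the grid, put all nodes $(4l,4k)$ into $\cF$. They hold the values of the wires between layers. For the operation on wire $k$ in layer $l$, write $(i,j)$ for the node $(4l+i,4k+je)$. Here $e\in\mathbb Z^{d-1}$ is the unit vector towards the source for an addition, and the first coordinate vector otherwise. Then insert the nodes listed in Table~\ref{tiles}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l||l|l|l|}\hline
operation & nodes of $\cR$ & further nodes of $\cF$ & corresponding entries of $\Gamma z$\\\hline\hline
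pass & $(1,0),(3,0)$ & $(2,0)$ & $z_{00}+z_{20},\ z_{20}+z_{40}$\\
test & $(0,1),(1,0),(3,0)$ & $(2,0)$ & $z_{00},\ z_{00}+z_{20},\ z_{20}+z_{40}$\\
negate & $(0,1),(2,1),(3,0)$ & $(1,1),(2,0)$ & $z_{00}+z_{11},\ z_{11}+z_{20},\ z_{20}+z_{40}$\\
add & $(0,3),(1,2),$ & $(0,2),(1,1),(2,0)$ & $z_{04}+z_{02},\ z_{02}+z_{11},$\\
 & $(1,0),(3,0)$ & & $z_{00}+z_{11}+z_{20},\ z_{20}+z_{40}$\\
cut & none & none & none\\\hline
\end{tabular}
\smallskip
\caption{The five operations on the grid.}\label{tiles}
\end{table}

\begin{Lemma}\label{draw}
The rows of $\Gamma$ are exactly those in Table~\ref{tiles}. Give the first row of each test its prescribed number, and all other rows the right-hand side zero. Then $\Gamma z=g$ expresses the operations of the circuit.
\end{Lemma}
\begin{proof}
The nodes of $\cF$ are even and those of $\cR$ are odd. A listed node that is not on a wire lies in a strip $\{0\le i\le2,\ 1\le j\le3\}$. Since a source must pass, each strip is used by at most one operation. Distinct strips are at $\ell_1$-distance at least two, also when they lie in different coordinate planes. The only contacts are therefore along a wire, inside a strip, or between a strip and the two wires that bound it. These are the contacts in the table.

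Apart from the first row of a test, each row determines its last listed unknown. Solving in order gives $z_{40}=z_{00}$ for pass and test, $z_{40}=-z_{00}$ for negate, and $z_{40}=z_{00}+z_{04}$ for add. After a cut, $z_{40}$ is unconstrained.
\end{proof}

\begin{Lemma}\label{embed}
Let $G'$ be a stencil matrix on $\{1,\dots,m\}^d$ with entries in $\{0,\pm1,2\}$ and at most $w\ge2$ rows and $w$ columns per point. In $m^dw^{O(1)}$ operations one can construct sets $\cF,\cR$ in a grid of side $n\le mw^{O(1)}$ such that $\Gamma$ is a $w^{O(1)}$-extension of $G'$.
\end{Lemma}
\begin{proof}
\underline{Step 1:} (Remote additions.) Subtraction is obtained by negating the source before and after an addition. Two adjacent wires are swapped in a bounded number of layers by
\[
(a,b)\to(a+b,b)\to(a+b,-a)\to(b,-a)\to(b,a).
\]
To add $\pm$ the value of a distant source to a wire, swap the latter along a shortest path until it is adjacent to the source, add or subtract, and undo the swaps. We call this a \emph{remote addition}. It changes only its target. To \emph{clear} a wire means to cut it and, in the next layer, test it against zero.

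\underline{Step 2:} (The circuit.) We may assume $m\ge3$. Write the points of the stencil grid as $(t,a)$ with $a\in\{1,\dots,m\}^{d-1}$. For each $a$ reserve a \emph{cell} of $3w+1$ consecutive wires, and arrange the cells like the points $a$. A cell consists of an accumulator and three groups of $w$ registers. To \emph{load} slice $t$ into a group means to cut its registers in every cell $a$ and to regard the new values as the unknowns attached to $(t,a)$. Registers that are not needed are cleared.

The circuit has stages $t=1,\dots,m$. Stage $1$ begins by loading slices $1,2,3$ at the left ends. For $3\le t<m$, stage $t$ begins by loading slice $t+1$ in place of slice $t-2$. All accumulators are cleared at the beginning of every stage.

Then each row $i$ of $G'$ attached to $(t,a)$ is treated as follows. Clear the accumulator of cell $a$, form $\sum_jG'_{ij}x_j$ in it by $O(w)$ remote additions, and test it against $f_i$. All unknowns needed are in the $3^{d-1}$ cells around $a$, so each remote addition takes $O(w)$ layers. Cells whose indices agree modulo $3$ use disjoint neighbourhoods and are processed at the same time. A stage thus has $w^{O(1)}$ layers. After a shift by an even vector, the drawing lies in the interior of a grid of the asserted size.

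\underline{Step 3:} (The Schur complement.) Let the second block column of $\Gamma$ belong to the loaded unknowns $x_j$, and the second block row to the tests against the $f_i$. Each remaining row determines exactly one remaining node. In particular, the test in a clearing determines the node created by the preceding cut. In this order $\Gamma_{11}$ is unit triangular. By Lemma~\ref{draw}, eliminating it leaves the equations $G'x=f$.

\underline{Step 4:} (Bounding $\Gamma_{11}^{-1}$.) A column of $\Gamma_{11}^{-1}$ is the response of the circuit to a unit right-hand side in one row, with $x=0$. Initially this changes one wire by $\pm1$.

Any run of consecutive layers inside a remote addition is a product of a bounded number of single operations and of permutations, because complete swaps are permutations. So, when the current remote addition ends, $O(1)$ wires have changed by $O(1)$. Later remote additions restore all registers, and an accumulator receives $O(w)$ terms before it is cleared. Every register is cut, or the circuit ends, within four stages.

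The response therefore has entries of size $O(w)$ and is confined to $O(1)$ neighbouring cells and stages. These contain $w^{O(1)}$ nodes. Hence the absolute row and column sums of $\Gamma_{11}^{-1}$ are $w^{O(1)}$, and so is its norm.
\end{proof}

We can now state the main result.

\begin{Theorem}\label{main}
There is a constant $c=c(d,\nu)$ with the following property. Let $G$ be a stencil matrix on $\{1,\dots,m\}^d$ with $\|G\|\le1$ and $\|G^{-1}\|\le\kappa$, where $\kappa\ge4$, and put $\Lambda=(\log_2\kappa)^c$. In $O(m^d\Lambda)$ operations one can construct a grid with $n\le m\Lambda$ and sets $\cC,\cO$ such that, whenever
\[
0<\beta\le\frac{h^4}{\kappa^2\Lambda},
\]
the following holds. For all $f$ and $0<\varepsilon<\frac12$, a vector $x$ with $\|Gx-f\|\le\varepsilon\|f\|$ can be computed by $O(\log\Lambda\cdot\log(1/\varepsilon))$ control solves for this one problem, and $O(N)$ further operations per solve.
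\end{Theorem}
\begin{proof}
Let $b=\lceil\log_2(8\cdot3^d\nu\kappa)\rceil$. Truncate the entries of $G$ to $b$ binary digits:
\[
\widetilde G_{ij}=\sum_{k=1}^bg_{ijk}2^{-k},\qquad g_{ijk}\in\{0,\pm1\}.
\]
Then $\|G-\widetilde G\|\le3^d\nu2^{-b}\le1/(8\kappa)$, and so $\|\widetilde G^{-1}\|\le8\kappa/7$.

Put $x_{j0}=x_j$. At the point of $x_j$ introduce unknowns $x_{j1},\dots,x_{jb}$ with the equations $2x_{jk}-x_{j,k-1}=0$. Write row $i$ as $\sum_{j,k}g_{ijk}x_{jk}=f_i$. The resulting matrix $G'$ satisfies the hypotheses of Lemma~\ref{embed} with $w=\nu(b+1)$. It is an $O(b)$-extension of $\widetilde G$, because a bidiagonal matrix with entries $2$ and $-1$ has an inverse of norm at most one.

Let $\Gamma$ be given by Lemma~\ref{embed}, and define $\cC,\cO$ by \eqref{sets}. Two applications of \eqref{ext} give $\|\Gamma^{-1}\|\le\kappa b^{O(1)}$. Thus Lemma~\ref{simple} applies if $c$ is large enough.

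By iterative refinement, $O(\log b)$ control solves reduce the relative residual of $\Gamma z=(0;f)$ below any fixed power of $1/b$. By \eqref{ext}, the corresponding part $x$ of $z$ then satisfies $\|\widetilde Gx-f\|\le\frac14\|f\|$. It follows that $\|x\|\le\frac{10}7\kappa\|f\|$, and therefore
\[
\|Gx-f\|\le\Bigl(\frac14+\frac{10}{56}\Bigr)\|f\|\le\frac12\|f\| .
\]
Repeating this $\lceil\log_2(1/\varepsilon)\rceil$ times on the current residual proves the theorem.
\end{proof}

\begin{Remark}
A Helmholtz or Maxwell stencil with arbitrary coefficients and condition number $O(m)$ is thus solved by Poisson control with $\beta\approx h^6$, up to logarithmic factors. More generally, $\beta=h^{4+s}$ covers condition numbers up to about $h^{-s/2}$.
\end{Remark}

\begin{Remark}\label{my}
The same difficulty arises with full control, full observation and a fixed parameter $\beta_0$, once control and state constraints are present. An active-set step with Moreau--Yosida penalty $\gamma$ minimizes a functional of the form $\|y\|^2+\gamma\|(y-\widehat y)_\cO\|^2+\beta_0\|u\|^2$. Here $\cO$ is the active set of the state and $\cC$ the inactive set of the control. Since $\|y^0\|\le\|u^0\|$, the proof of Lemma~\ref{simple} applies with $\beta=(1+\beta_0)/\gamma$.
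\end{Remark}

\subsection{Consequences for the cost of a solver}
Let $\alpha_d$ be the infimum of all $\alpha$ such that, for each fixed $s$, control solves with arbitrary sets and $\beta\ge N^{-s}$ cost $O(N^\alpha)$ operations, set-up included. A family of linear systems is \emph{polynomially conditioned} if the condition number and the reciprocal tolerance are bounded by a fixed power of the dimension.

\begin{Corollary}\label{equiv}
The number $\alpha_d$ equals the optimal exponent for solving all polynomially conditioned stencil systems on $d$-dimensional grids.
\end{Corollary}
\begin{proof}
One inequality is Theorem~\ref{main}. For the other, $\cA$ is itself a stencil matrix with $\nu=3$ and condition number $O(h^{-2}/\beta)$. A relative residual that is a small multiple of $\beta$ gives a control solve.
\end{proof}

Let $\omega$ be the exponent of matrix multiplication. Nested dissection \cite{LRT}, applied to $\cA^2$, gives $\alpha_2\le\omega/2$ and $\alpha_3\le2\omega/3$.

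\begin{Corollary}\label{dense}
For every $\delta>0$, polynomially conditioned systems $Hx=f$ can be solved in
\begin{itemize}
\item[(a)] $O(m^{2\alpha_2+\delta})$ operations if $H$ is an arbitrary $m\times m$ matrix;
\item[(b)] $O(m^{3\alpha_3/2+\delta})$ operations if $H$ is an arbitrary matrix with $m$ nonzero entries.
\end{itemize}
\end{Corollary}
\begin{proof}
Scale $H$ so that $|H_{ij}|\le1$. By \eqref{ext} and Corollary~\ref{equiv}, it suffices to construct a stencil matrix that is an $m^{O(1)}$-extension of $H$, on a grid with $O(m^2)$ or $O(m^{3/2})$ points respectively.

(a) At the point $(i,j)$ place unknowns $x_{ij}$ and $s_{ij}$, with $x_{1j}=x_j$ and $s_{i0}=0$. Impose
\[
x_{ij}=x_{i-1,j}\ \ (i\ge2),\qquad s_{ij}=s_{i,j-1}+H_{ij}x_{ij},\qquad s_{im}=f_i .
\]
The first two families form a triangular block whose inverse has entries of modulus at most one. The Schur complement is $H$.

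(b) Let $k=\lceil\sqrt m\,\rceil$, and use the grid $\{1,\dots,k\}^2\times\{0,\dots,2k\}$. List the nonzero entries by columns along a snake-like path through the bottom plane. Give each an unknown, and equate consecutive unknowns of the same column. In the top plane list the entries by rows, and accumulate the row sums along the snake as in (a).

It remains to copy the unknown of each entry from its bottom position $(a,b)$ to its top position $(a',b')$. Assign heights $z\in\{1,\dots,2k-1\}$ greedily, so that entries with the same $b$ or the same $a'$ receive different heights. This is possible because each entry conflicts with at most $2k-2$ others, and it costs $O(mk)$. Place copying equations along the path
\[
(a,b,0)\to(a,b,z)\to(a',b,z)\to(a',b',z)\to(a',b',2k).
\]
Every grid point lies on at most four such paths, so $\nu$ is bounded. Again the auxiliary block is triangular, its inverse has entries of modulus at most one, and the Schur complement is $H$.
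\end{proof}

Hence $\alpha_2<\omega/2$ would beat the exponent $\omega$ for general dense systems. Likewise, $\alpha_3<4/3$ would give a subquadratic algorithm for general sparse systems. We know of no algorithm of either kind; compare \cite{PV,Nie} for the sparse case.

\section{The continuous problem}\label{sec:cont}

The sets \eqref{sets} vary on the scale of the mesh. We now show that the phenomenon is not created by the discretization. Let $\cF,\cR\subset\{1,\dots,n-1\}^d$ and $\Gamma$ be as above. For a spacing $t\ge1$ and a radius $\rho\le\frac18$, put
\[
\Omega=(0,tn)^d,\qquad \omega_c=\bigcup_{v\in\cF}B(tv,\rho),\qquad\omega_o=\bigcup_{e\in\cR}B(te,\rho),
\]
and consider
\begin{equation}\label{cont}
\min_{y,u}\ \frac12\|y-\widehat y\|^2_{L^2(\omega_o)}+\frac\beta2\|u\|_{L^2(\omega_c)}^2
\quad\text{s.t.}\quad-\Delta y+y+\chi_{\omega_c}u=0\ \text{ in }\Omega,\quad\partial_ny=0\ \text{ on }\partial\Omega .
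\end{equation}
Let $J_\cF:\mathbb R^{\cF}\to L^2(\omega_c)$ and $J_\cR:\mathbb R^{\cR}\to L^2(\omega_o)$ be the isometries that map coordinate vectors to the normalized indicator functions of the balls.

\begin{Theorem}\label{contthm}
Let $\lambda\ge\max\{2,\|\Gamma^{-1}\|\}$. There are $t=O(\log\lambda)$ and numbers $\rho,\beta,\mu\in[\lambda^{-O(1)},1]$ with the following property. For every $g$, the optimal control of \eqref{cont} with $\widehat y=J_\cR g$ satisfies
\[
\|\Gamma z-g\|\le\tfrac14\|g\|,\qquad z=-\mu J_\cF^*u .
\]
\end{Theorem}
\begin{proof}
The fundamental solution of $-\Delta+1$ is $\phi(r)=K_0(r)/(2\pi)$ for $d=2$, and $\phi(r)=e^{-r}/(4\pi r)$ for $d=3$. In both cases $e^r\phi(r)$ is decreasing, and $|\phi'|\le C\phi$ for $r\ge\frac12$. The Green's function of $\Omega$ is the sum of $\phi$ over all images of the source under reflections in the faces.

The images of the centres $tv$ are distinct points of $t\mathbb Z^d$, and those outside $\Omega$ are at distance at least $2t$ from every $te$. For adjacent $e$ and $v$, the direct term equals $\phi(t)(1+O(\rho))$ on the corresponding pair of balls. For fixed $e$, or for fixed $v$, all other terms together are at most
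\[
\sum_{k\in\mathbb Z^d,\ |k|\ge\sqrt2}\phi(t|k|-2\rho)\le C\phi(t)e^{-0.4t}.
\]
Put $\mu=|B(0,\rho)|\,\phi(t)$ and $\widehat\Gamma=J_\cR\Gamma J_\cF^*$. By the Schur test,
\[
y|_{\omega_o}=-\mu(\widehat\Gamma+D)u,\qquad\|D\|\le C(\rho+e^{-0.4t}).
\]
Let $\theta=1/(16\lambda)$. Choose $\rho$ as a small multiple of $1/\lambda$, and $t$ as a large multiple of $\log\lambda$, so that $\|D\|\le\theta$. Set $\beta=\mu^2\theta^2$.

Then $v=-\mu u$ minimizes $\|(\widehat\Gamma+D)v-\widehat y\|^2+\theta^2\|v\|^2$. At $J_\cF\Gamma^{-1}g$ this functional is at most $2\|g\|^2/16^2$. So both $\|(\widehat\Gamma+D)v-\widehat y\|$ and $\|Dv\|\le\theta\|v\|$ are at most $\sqrt2\|g\|/16$. Therefore $\|\Gamma z-g\|=\|\widehat\Gamma v-\widehat y\|\le\sqrt2\|g\|/8$.
\end{proof}

An approximation of $J_\cF^*u$ with error at most $\|g\|/(8d\mu)$ can thus replace Lemma~\ref{simple} in the proof of Theorem~\ref{main}. Both the number of balls and the volume of $\Omega$ are $m^d(\log\kappa)^{O(1)}$, and the accuracy required is $\kappa^{-O(1)}$. The conclusion therefore applies to every numerical method for \eqref{cont}, whatever discretization it uses.

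\section{A lower bound for multigrid and hierarchical preconditioners}\label{sec:rank}

The results so far compare the difficulty of different problems. We next prove an absolute bound, which also covers much larger values of $\beta$.

Attach each unknown of \eqref{kkt} to its node $i$, at position $x=hi$. We say that a matrix has \emph{far-field rank $r$} if, for all $\xi$ and all $0<s\le1$, its block with rows in $\{x_1\le\xi\}$ and columns in $\{x_1>\xi+s\}$ has rank at most $rs^{1-d}$. The matrix $\cA$ has far-field rank $3$. The class contains the usual building blocks of preconditioners:
\begin{itemize}
\item A geometric V-cycle with smoothers and transfers of bounded range has $r=O(1)$. A level of mesh size $h'$ contributes to the block only if $h'\gtrsim s$, and then through $O((h')^{1-d})$ nodes.
\item An $\mathcal H$-matrix with standard admissibility, whose block ranks and leaf sizes are at most $r'$, has $r=O(r')$. Inverses of elliptic operators with bounded contrast are approximated by such matrices to polynomial accuracy, with $r'$ polylogarithmic in $N$ \cite{BH,FMP}.
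\item Sums and products of matrices with far-field ranks $r$ and $r'$ have far-field rank at most $2^{d-1}(r+r')$. For a product, split the inner index at $\xi+s/2$.
\end{itemize}

Fix an integer $1\le q\le n/16$, and let $\ell=qh$ and $J=\lfloor n/(2q)\rfloor$. We interleave control and observation planes:
\begin{equation}\label{planes}
\cC=\{i: i_1=(2j-1)q,\ 1\le j\le J\},\qquad\cO=\{i: i_1=2jq,\ 1\le j\le J\}.
\end{equation}
The \emph{far block} of a matrix is its block with rows in $\{x_1\le\frac14\}$ and columns in $\{x_1>\frac34\}$.

\begin{Lemma}\label{sv}
There is $c_0>0$ such that, for the sets \eqref{planes} and $\beta\le c_0h^2\ell^4$, the far block of $\cA^{-1}$ has at least $c_0\ell^{1-d}$ singular values that are $\ge c_0$.
\end{Lemma}
\begin{proof}
The problem decouples along the eigenvectors of the graph Laplacian in the last $d-1$ directions. These are indexed by $k\in\{0,\dots,n-1\}^{d-1}$, with eigenvalues $\mu_k\le\pi^2h^2|k|^2$. Define $\theta>0$ by $2\cosh\theta=2+\mu_k+h^2$. Since $\theta^2\le\mu_k+h^2$, at least $c\ell^{1-d}$ modes have $q\theta\le1$. For such a mode the state equation is
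\[
2\cosh\theta\;y_i-y_{i-1}-y_{i+1}=-h^2(Bu)_i,\qquad y_0=y_1,\quad y_{n+1}=y_n .
\]
Write $a_j$ and $b_j$ for the values of $y$ on the $j$th control and observation plane. Between the planes, $y$ is a combination of $e^{\pm i\theta}$ with $i$ the grid index. Eliminating these values gives
\begin{align*}
a_j+a_{j+1}&=2\cosh(q\theta)\,b_j\quad(j<J),& a_J&=\gamma b_J,\\
-h^2u_j&=\sigma\bigl(2\cosh(q\theta)\,a_j-b_j-b_{j-1}\bigr)\quad(j>1),&-h^2u_1&=\sigma(\gamma'a_1-b_1).
\end{align*}
Here $\sigma=\sinh\theta/\sinh(q\theta)\in[1/(2q),1/q]$. The two end factors
\[
\gamma=\frac{\cosh((n+\frac12-2Jq+q)\theta)}{\cosh((n+\frac12-2Jq)\theta)},\qquad
\gamma'=\cosh(q\theta)+\sinh(q\theta)\tanh((q-\tfrac12)\theta)
\]
lie in $[1,e]$. By back substitution, the map $K:u\mapsto b$ is invertible, and
\[
\|K^{-1}\|\le Ch^{-2}J/q\le C/(h\ell^2).
\]

Take the data $b=(0,\dots,0,1)^\top$, which are supported in $\{x_1>\frac34\}$, and let $u^0=K^{-1}b$. Then $a_j=(-1)^{J-j}\gamma$, so the signal does not decay. Every $|u^0_j|$ is at most $Ch^{-2}/q$, and for $j<J$ it is at least $h^{-2}/(2q)$. At least $J/8$ control planes lie in $\{x_1\le\frac14\}$, and so they carry a fixed fraction of $\|u^0\|$.

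The optimal control is $u=(\beta I+K^\top K)^{-1}K^\top Ku^0$. Hence
\[
\|u-u^0\|\le\beta\|K^{-1}\|^2\|u^0\|\le Cc_0\|u^0\| .
\]
For small $c_0$, the part of $u$ in $\{x_1\le\frac14\}$ thus has norm at least $c\|u^0\|\ge c_0$. Different modes give orthogonal data and orthogonal responses, and the claim follows.
\end{proof}

\begin{Lemma}\label{poly}
Let $\cP^{-1}$ have far-field rank $r\ge3$, and let $\pi$ be a polynomial of degree $k\ge1$. Then the far block of $\pi(\cP^{-1}\cA)\cP^{-1}$ has rank at most $Crk^d$.
\end{Lemma}
\begin{proof}
Let $f$ be supported in $\{x_1>\frac34\}$. Horner's rule evaluates $\pi(\cP^{-1}\cA)\cP^{-1}f$ by $2k+1$ multiplications with $\cP^{-1}$ or $\cA$, and by additions of multiples of $f$. Put $s=1/(4k+2)$.

We claim that after $j$ multiplications the current vector is the sum of a vector supported in $\{x_1>\frac34-js\}$ and an element of a space $V_j$, where $V_j$ is independent of $f$ and $\dim V_j\le jrs^{1-d}$. Indeed, $V_{j+1}$ can be taken as the image of $V_j$ plus the range of one block across a gap of width $s$. For $j=2k+1$ the first summand vanishes on $\{x_1\le\frac14\}$.
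\end{proof}

Below, $\kappa(\cP^{-1}\cA)$ is the ratio of the largest to the smallest eigenvalue modulus, and $\kappa_2(\cP)$ is the Euclidean condition number of $\cP$.

\begin{Theorem}\label{rankthm}
Take the sets \eqref{planes} and $\beta\le c_0h^2\ell^4$. Every SPD preconditioner $\cP$ whose inverse has far-field rank $r\ge3$ satisfies
\[
\kappa(\cP^{-1}\cA)\,\log\frac{\kappa_2(\cP)}\beta\ \ge\ c\left(\frac{\ell^{1-d}}r\right)^{1/d}.
\]
\end{Theorem}
\begin{proof}
Let $\kappa=\kappa(\cP^{-1}\cA)$. A Chebyshev polynomial in $\lambda^2$ provides a polynomial $\pi$ of degree $k=O(\kappa\log(1/\varepsilon))$ with $|1-\lambda\pi(\lambda)|\le\varepsilon$ on the spectrum of $\cP^{-1}\cA$. This matrix is self-adjoint in the $\cP$-inner product. Therefore
\[
\|\cA^{-1}-\pi(\cP^{-1}\cA)\cP^{-1}\|\le\varepsilon\,\kappa_2(\cP)^{1/2}\|\cA^{-1}\|\le C\varepsilon\,\kappa_2(\cP)^{1/2}/\beta .
\]
Choose $\varepsilon$ so that the right-hand side equals $c_0/2$. Lemmas~\ref{sv} and~\ref{poly} then give $Crk^d\ge c_0\ell^{1-d}$.
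\end{proof}

\begin{Remark}
For $\beta=h^\sigma$ with $2<\sigma\le6$, take $\ell$ to be a large multiple of $h^{(\sigma-2)/4}$. If $r$ is polylogarithmic and $\kappa_2(\cP)$ is polynomial in $N$, then $\kappa(\cP^{-1}\cA)$ grows like a power of $1/h$. For $\beta=h^4$ it is at least $h^{-(d-1)/(2d)}$, up to logarithmic factors. The same holds for every preconditioner that is spectrally equivalent to such a $\cP$. No block structure has been assumed.
\end{Remark}

\section{An upper bound when the sets are nested}\label{sec:nested}

In both constructions neither set contains the other. We now consider the opposite situation, which includes distributed control with boundary observation as in \cite{BMPP}. In this section $L$ is \emph{any} nonsingular $N\times N$ M-matrix with $L\mathbf 1\ge0$ and $L^\top\mathbf 1\ge0$, and it need not be symmetric. This allows arbitrary contrast, upwinded incompressible convection and implicit Euler time stepping.

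With $K=(L^{-1})_{\cO\cC}$, the optimal control is
\[
u=-K^\top(\beta I+KK^\top)^{-1}\widehat y_\cO=-(\beta I+K^\top K)^{-1}K^\top\widehat y_\cO .
\]
Let $X=\beta I+KK^\top$ if $\cO\subset\cC$, and $X=\beta I+K^\top K$ if $\cC\subset\cO$. Let $R$ be the restriction to the smaller set, and put $F=L+\beta^{-1/2}R^\top R$.

\begin{Theorem}\label{nested}
If $\cO\subset\cC$ or $\cC\subset\cO$, there is an SPD matrix $\widehat X$ with $\kappa(\widehat X^{-1}X)\le240N^{2/3}$. Its set-up takes $O(N^{1/3})$ solves with $F$ or $F^\top$ and $O(N^{4/3})$ further operations. Applying $\widehat X^{-1}$ takes two such solves and $O(N)$ operations. Thus, for every $\beta$, preconditioned conjugate gradients reduce the $X$-norm of the error by a factor $\varepsilon$ with $O(N^{1/3}\log(1/\varepsilon))$ solves with $L$, $F$ and their transposes.
\end{Theorem}
\begin{proof}
After replacing $L$ by $L^\top$ if necessary, we may assume $\cO\subset\cC$. Put
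\[
W=\sqrt\beta I+RL^{-1}R^\top,\qquad Q=\beta^{-1/2}RF^{-1},
\]
and let $Q_\cO$ and $Q_\cC$ consist of the columns of $Q$ in these sets. Direct multiplication gives $WQ=RL^{-1}$, and hence $W(I-Q_\cO)=\sqrt\beta I$. Therefore
\[
Y:=W^{-1}XW^{-\top}=(I-Q_\cO)(I-Q_\cO)^\top+Q_\cC Q_\cC^\top .
\]
Since $Q_\cC Q_\cC^\top\succeq Q_\cO Q_\cO^\top$, we have $Y\succeq\frac12I$. This is the matching argument of \cite{PW}.

The matrix $F$ is an M-matrix, so $Q\ge0$ entrywise. From $L^\top\mathbf 1\ge0$ the column sums of $Q$ are at most one, and from $L\mathbf 1\ge0$ so are the row sums of $Q_\cO$. Thus $\|Q_\cO\|\le1$. Let $v=Q_\cC\mathbf 1$. The Cauchy--Schwarz inequality, applied to each column, gives
\[
Y\preceq4I+\operatorname{diag}(v),\qquad\sum_iv_i\le N .
\]
Put $\lambda=N^{2/3}$. At most $N^{1/3}$ indices have $v_i>\lambda$. Let them form the first block, so that $Y_{22}\preceq(4+\lambda)I$, and define
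\[
\widehat Y=\operatorname{blkdiag}(Y_{11}+\lambda I,\ \lambda I),\qquad\widehat X=W\widehat YW^\top .
\]
For $x=(x_1;x_2)$, the triangle inequality in the $Y$-norm yields
\begin{align*}
x^\top Yx&\le2x_1^\top Y_{11}x_1+2(4+\lambda)\|x_2\|^2\le10\,x^\top\widehat Yx,\\
x^\top\widehat Yx&\le2x^\top Yx+(8+3\lambda)\|x\|^2\le24\lambda\,x^\top Yx .
\end{align*}
This proves the bound on the condition number. The vector $v$ costs one solve, and each column of $Y_{11}$ costs a bounded number of solves. The Cholesky factorization of $Y_{11}+\lambda I$ costs $O(N)$. Finally, $W^{-1}=\beta^{-1/2}(I-Q_\cO)$.
\end{proof}

\begin{Remark}
Polynomially conditioned matrices such as $L$ and $F$ admit randomized solvers of nearly linear cost \cite{CKK}. For sparse $L$ the total cost is then $N^{4/3+o(1)}$. Without nesting, no subquadratic bound is possible in this class unless one holds for all polynomially conditioned sparse systems. To see this, split a sparse matrix as $H=H_+-H_-$ with $H_\pm\ge0$, and put $\Gamma=\left[\begin{smallmatrix}H_+&H_-\\I&I\end{smallmatrix}\right]$. Let $L$ be the identity plus the Laplacian of the bipartite graph with weights $\Gamma$. The proof of Lemma~\ref{simple}, with $\widehat y_e=g_e/L_{ee}$ and polynomial constants, then solves $Hx=f$.
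\end{Remark}

\section{Concluding Remarks}\label{sec:conc}

Spectral analyses of block preconditioners reduce the solution of \eqref{kkt} to the approximation of Schur complements. We have shown how hard that remaining task is. For arbitrary control and observation sets it has the same complexity exponent as the general stencil system, although the state equation is the simplest elliptic one. Preconditioners assembled from a bounded number of V-cycles or hierarchical matrices fail unconditionally. A robust method of nearly linear cost must therefore exploit special geometry or a lower bound on $\beta$, unless it also advances the solution of general linear systems.

These are worst-case statements. They do not exclude robust preconditioners for particular fixed sets, and Theorem~\ref{main} makes no claim for $\beta\ge h^4$. Corollary~\ref{dense} is a reduction, and not an absolute superlinear lower bound. We have not tried to optimize the logarithmic factors, or the exponents in Theorems~\ref{rankthm} and~\ref{nested}.

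\end{document}
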